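# Discrete series of affine Hecke algebras by rigidity and integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Opdam–Solleveld classification of discrete series by generic central characters, for all positive parameters. Discrete series have no higher self-extensions, so they deform uniquely and analytically. This produces the generic central character at once. One integration by parts in the trace formula then replaces the residue calculus, and it also gives the product formula for formal degrees.

## 1. Statements

### Affine Hecke algebras

Fix a semisimple root datum $(X,R,Y,R^\vee)$ of rank $n$, with simple roots $I$, Weyl group $W$, dominant cone $X^+$ and torus $T=\mathrm{Hom}(X,\mathbb C^\times)$. Write $\theta_x$ for $x\in X$ viewed as a function on $T$. Let $Q$ be the set of positive parameter functions, a real vector space via $\log$.

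The algebra $H=H_q$ has basis $N_w$ ($w\in X\rtimes W$), with
$$(N_s-q(s))(N_s+q(s)^{-1})=0,\qquad N_w^*=N_{w^{-1}},\qquad \tau(N_w)=\delta_{w,e}.$$
A *discrete series* is a simple submodule of $L^2(H)$. Let $\Delta(q)$ be the set of their isomorphism classes. We write $\mathrm{cc}$ for the central character and $\mathrm{fdeg}$ for the Plancherel mass. A family $\pi_q\in\Delta(q)$ is *continuous* if each character value $\chi_{\pi_q}(N_w)$ is continuous in $q$.

Let $q_\alpha,q'_\alpha$ be the parameters of the reflections in the affine roots $\alpha^\vee$ and $\alpha^\vee+1$. Put
$$c_\alpha=\frac{(1+q_\alpha^{-1}q'_\alpha\theta_{-\alpha})(1-q_\alpha^{-1}q_\alpha'^{-1}\theta_{-\alpha})}{(1+\theta_{-\alpha})(1-\theta_{-\alpha})},\qquad \eta=q(w_0)^{-2}\prod_{\alpha\in R}c_\alpha^{-1}.$$
Call these $4|R|$ binomials the *factors*. Let $p(r)=p(r,q)$ be the number of factors in the denominator of $\eta$ that vanish at $r\in T$, minus the number in its numerator. The point $r$ is *residual* if $p(r)=n$.

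A *generic residual point* is an analytic map $r:Q\to T$ that is residual on a dense open set. Put $Q_r=\{q: r(q)\text{ is residual}\}$. Let $m_r(q)$ be $\eta(r(q),q)$ with the identically vanishing factors omitted. Up to a constant $\pm2^j$, this is the function $m_{W_0r}$ of [OS].

### Graded Hecke algebras

Let $V$ be the Euclidean space of $R$, $P$ its algebra of complex polynomial functions, and $K$ the space of real $W$-invariant functions on $R$. For $k\in K$, the algebra $\mathbb H_k=P\otimes\mathbb C[W]$ has the relations
$$fs-sf^s=k_\alpha(f-f^s)/\alpha\qquad(s=s_\alpha,\ \alpha\in I).$$
A simple module is a discrete series if $\mathrm{Re}\langle\lambda,y\rangle<0$ for all its weights $\lambda$ and all dominant $y\neq0$. These modules form the set $\Delta^{\mathbb H}(k)$.

A point $\xi\in V$ is residual if
$$\#\{\alpha:\alpha(\xi)=k_\alpha\}-\#\{\alpha:\alpha(\xi)=0\}=n.$$
Let $\mathrm{Res}$ be the set of linear maps $\xi:K\to V$ that are residual for almost all $k$. Let $\mathrm{Res}_k$ be the subset of those that are residual at $k$.

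In type $F_4$, $f_8$ denotes the orbit of $(2k_2,k_1,k_1,0)$, where $k_1$ belongs to the long roots $\pm e_i\pm e_j$. In type $B_n$, $k_2$ belongs to the short roots, and $\iota$ denotes the substitution $k_2\mapsto-k_2$.

### The theorems

Theorem A is the main theorem of [OS] (Theorem 7.1 there). Theorem B, which constructs the map $\mathrm{gcc}$, is [OS, Theorems 3.4, 5.3, 5.7]. Theorem C is [OS, Theorem 5.12]. As in [OS], $\mathrm{gcc}$ is transported to $\mathbb H_k$ by Lusztig's reduction.

**Theorem A.** *Let $k\in K$. The map $\mathrm{gcc}:\Delta^{\mathbb H}(k)\to W\backslash\mathrm{Res}_k$ satisfies $\mathrm{gcc}(\delta)(k)=\mathrm{cc}(\delta)$.*

1. *In types $A_n,B_n,C_n,G_2,F_4$, each fibre has exactly one element, except that the fibre over $f_8$ has exactly two.*
2. *In type $D_n$, induction to $\mathbb H_{(k,0)}(B_n)$ followed by $\mathrm{gcc}$ is a bijection from $\Delta^{\mathbb H}(k)$ onto the set of $\iota$-orbits in $W(B_n)\backslash\mathrm{Res}_{(k,0)}(B_n)$.*

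**Theorem B.** *Each $\delta\in\Delta(q_0)$ lies in a unique germ of a continuous family $\delta_q$. There is a unique orbit $\mathrm{gcc}(\delta)=Wr$ of generic residual points with $\mathrm{cc}(\delta_q)=Wr(q)$. For every generic residual point $r$, the discrete series with generic central character $Wr$ form a finite surjective covering of $Q_r$, trivial over each component.*

**Theorem C.** *Along each sheet of this covering, $\mathrm{fdeg}(\delta_q)=d\,m_r(q)$ for a constant $d\in\mathbb Q^\times$.*

We also reprove the theorem of Opdam [O2, O3] on which [OS] rests. Its $p$-adic analogue is due to Heiermann.

**Theorem R.** *Fix $q\in Q$.*

- *(a) $p(r)\le n$ for all $r\in T$.*
- *(b) A simple tempered module is a discrete series if and only if its central character is residual.*
- *(c) Every residual orbit is the central character of a discrete series.*

### Previous work and what is new

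The proof in [OS] uses the residue calculus of [O2, O3] and the comparison of Ext groups with the Schwartz algebra [OS1]. It builds continuous families from a parameter-dependent holomorphic functional calculus and approximate matrix units. To define $\mathrm{gcc}$, it first factors the formal degree and then checks, type by type, that $m_r$ determines $Wr$. The multiplicity of $f_8$ comes from Reeder's computations [Re].

The later Dirac parametrizations [COT, CO] use the families of [OS]. The geometric approach of [CK] treats type $C_n^{(1)}$. Chan [Ch] proved the Ext-vanishing algebraically for graded algebras. I know of no earlier proof of all of Theorem A that is independent of [OS].

The theorems above are thus known. The new contribution is the proof.

- Analytic families and $\mathrm{gcc}$ come from the implicit function theorem in finite dimensions (§3), with no formal degrees and no cases.
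- The two modules for $f_8$ are constructed by hand (§4).
- Logarithmic vector fields act on $H$ by derivations. Integrating them by parts gives Theorems R and C without residues (§§5–6).

A reader who grants Theorem R, as [OS] does, needs only §§3–4 for the main theorem. Nowhere do we use the Schwartz algebra, the Kazhdan–Lusztig classification, or a result proved in [OS]. The count by elliptic classes and the index formula for formal degrees are ideas retained from [OS].

## 2. Standard facts

Apart from $L^2(H)$ and terms of resolutions, modules are finite-dimensional unless stated otherwise.

**(F1) Bernstein presentation** [Lu; O1]. We have $H=H(W)\otimes A$ with $A=\mathbb C[T]$. The centre is $Z=A^W$, and $z^*(t)=\overline{z(\bar t^{-1})}$ for $z\in Z$. Simple modules have dimension at most $|W|$, and finitely many have a given central character. With $T_s=q_\alpha N_s$ and $G_\alpha=q_\alpha^2c_\alpha$, the algebra $H$ embeds in $\mathbb C(T)\rtimes W$ by
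$$T_s+1=(1+s)G_\alpha\qquad(s=s_\alpha,\ \alpha\in I).\tag{1}$$
For $J\subset I$, let $H_J=H(W_J)\otimes A$.

**(F2) Casselman's criteria and the abstract Plancherel theorem** [O2, §2]. A module is tempered if and only if $|\theta_x(t)|\le1$ for all its weights $t$ and all $x\in X^+$. Its character then grows polynomially in the length. A simple module is a discrete series if and only if these inequalities are strict for $x\ne0$. We have $\tau=\int\chi_\pi\,d\mu(\pi)$ for a positive measure $\mu$ on the simple unitary modules, whose atoms are the discrete series.

**(F3) Generating function of the trace** [O1, Theorem 3.7; O3, §2]. Write $h=\sum_w h_ww$ in $\mathbb C(T)\rtimes W$. Let $T_u$ be the compact torus and let $t_0$ lie far in the negative chamber. Then
$$\tau(h)=\int_{t_0T_u}h_e\,\eta\,dt.$$
In the notation of [O1], $h_e(t)=E_t(h)/E_t(1)$.

**(F4) Langlands classification** [So, Theorem 2.2.4, Lemma 2.2.6]. The constituents of a standard module other than its Langlands quotient are strictly larger in the Langlands order. So every central character has a simple standard module. If no simple tempered module has that central character, this standard module is $H\otimes_{H_J}\sigma$ with $J\ne I$ and $\sigma$ simple.

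**(F5) Resolutions.** An $H$-module $M$ has a projective resolution of length $n$ with terms $\bigoplus_{\dim f=i}H\otimes_{H_f}(M\otimes\epsilon_f)$ [OS1, §2]. Here $f$ runs over the faces of the fundamental alcove modulo the length-zero group $\Omega$. The algebra $H_f=H(W_f)\rtimes\Omega_f$ is finite-dimensional and semisimple, and $\epsilon_f$ is an orientation character. An $\mathbb H_k$-module has a Koszul resolution with terms $\mathbb H_k\otimes_W(M\otimes\Lambda^iV)$ [Ch, §3].

**(F6) Lusztig's reduction** [Lu, Theorem 9.3; So, §2.1]. Let $X$ be the weight lattice and $k=2\log q$. For $\xi\in V$, the completion of $H_q$ at $W\exp\xi$ is isomorphic to that of $\mathbb H_k$ at $W\xi$. The isomorphism sends $\theta_x$ to $e^x$ and is given by formulas analytic in $k$. Hence it matches discrete series, Ext groups and continuous families of matrix representations.

**(F7) Root combinatorics.** In types $A_n,B_n,C_n,G_2$, the set $W\backslash\mathrm{Res}$ has as many elements as $W$ has elliptic conjugacy classes. In type $F_4$ these numbers are $8$ and $9$ [HO, §4; Ca1]. In type $B_n$ the orbits are the $W\xi_\lambda$ for partitions $\lambda$ of $n$. The coordinates of $\xi_\lambda$ are $k_2+ck_1$, where $c$ runs over the contents of the boxes of $\lambda$.

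## 3. Rigidity: proof of Theorem B

This section uses Theorem R. Its proof in §5 depends only on (F1)–(F4).

**Lemma 1.** *There are finitely many generic residual points. Each has the form $r(q)=s\exp\xi(\log q)$, with $s$ of finite order and $\xi$ rational linear. The set $Q_r$ is the complement of finitely many hyperplanes, and $m_r$ is analytic on $Q$. An analytic map from a connected open subset of $Q$ to $W\backslash T$ with residual values equals $Wr$ for a unique orbit of generic residual points.*

*Proof.* Let $t$ be residual, and consider the roots whose factors in the denominator of $\eta$ vanish at $t$. They have rank $n$, by Theorem R(a) for the parabolic subsystem they span. So $t$ solves $n$ equations $\theta_{\alpha_i}(t)=\pm(\text{monomial in }q)$ with independent $\alpha_i$.

The solutions of all such systems form a finite set of maps $s\exp\xi(\log q)$. Finitely many proper analytic subsets cannot cover an open set. Hence an analytic map that is residual on an open set coincides with one of these maps, or with a unique orbit of them if its target is $W\backslash T$.

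Along such a map $r$, each factor vanishes identically, nowhere, or simply along a hyperplane. Thus
$$p(r(q),q)=n-\sum_{L\ni q}a_L$$
for finitely many hyperplanes $L$, where $a_L$ is the order of $m_r$ along $L$. Theorem R(a) at a general point of $L$ gives $a_L\ge0$. The assertions follow. ∎

The next lemma is due to [OS1]. Our proof is a shortened affine version of Chan's. It uses Kato's complex [Ka] in the two-sided form of Linckelmann and Schroll.

**Lemma 2.** *If $\delta,\delta'\in\Delta(q)$, then $\mathrm{Ext}^i_H(\delta,\delta')=0$ for $i>0$.*

*Proof.* For $w\in W$, the element $N_w\otimes N_w^{-1}$ of $H\otimes_{H_J}H$ depends only on the coset $wW_J$. These elements form a basis for both the left and the right $H$-module structure. So the bimodules $B_j=\bigoplus_{|J|=j}H\otimes_{H_J}H$, with the signed natural maps, form the augmented chain complex of the Coxeter sphere with coefficients in $H$. We obtain an exact sequence
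$$0\to B\to B_0\to\dots\to B_n=H\to0,$$
where $B$ is free on either side on $\kappa=\sum_{w\in W}(-1)^{\ell(w)}N_w\otimes N_w^{-1}$.

Thus $B\otimes_H-$ is twisting by an automorphism of $H$, and $\delta\cong B\otimes_HM$ for some $M$. Tensoring the sequence with $M$ gives an exact sequence
$$0\to\delta\to H\otimes_AM\to\dots\to\bigoplus_{|J|=n-1}H\otimes_{H_J}M\to M\to0.$$
The subspace $\sum_{w\ne w_0}N_w\otimes M$ is an $A$-stable complement to $\delta=\kappa\otimes M$. So the weights of $M$ are the $w_0$-images of those of $\delta$.

For $J\neq I$, choose $0\ne x\in X^+$ fixed by $W_J$. Then $\theta_x$ is central in $H_J$. Its eigenvalues have modulus $>1$ on $M$ and $<1$ on $\delta'$. Hence
$$\mathrm{Ext}^*_H(H\otimes_{H_J}M,\delta')=\mathrm{Ext}^*_{H_J}(M,\delta')=0.$$
Dimension shifting gives $\mathrm{Ext}^i(\delta,\delta')=\mathrm{Ext}^{i+n}(M,\delta')$. This vanishes for $i>0$ by (F5). ∎

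The next lemma is classical deformation theory, in the style of Weil and Nijenhuis–Richardson.

**Lemma 3.** *Let $\pi:H_{q_0}\to M_d(\mathbb C)$ satisfy $\mathrm{Ext}^1(\pi,\pi)=\mathrm{Ext}^2(\pi,\pi)=0$. Then $\pi$ extends to an analytic family $\pi_q$ near $q_0$. For any such family, every representation of $H_q$ close to $\pi$, with $q$ close to $q_0$, is isomorphic to $\pi_q$.*

*Proof.* Let $\mathcal X$ be the finite type scheme of pairs consisting of a complex parameter $q$ and a representation of $H_q$ on $\mathbb C^d$. We apply the infinitesimal criterion for smoothness to the projection from $\mathcal X$ to the parameter torus.

Across a small extension of Artinian local $\mathbb C$-algebras, lift a deformation of $\pi$ linearly, using the basis $N_w$. The failure of multiplicativity is a Hochschild $2$-cocycle of $H_{q_0}$ with values in $\mathrm{End}(\pi)$. It is a coboundary because $\mathrm{Ext}^2(\pi,\pi)=0$, so the lift can be corrected. The projection is therefore smooth at $\pi$ and has a local analytic section $\pi_q$.

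The tangent space to the fibre consists of the derivations $H_{q_0}\to\mathrm{End}(\pi)$. They are inner because $\mathrm{Ext}^1(\pi,\pi)=0$. So $(g,q)\mapsto g\pi_qg^{-1}$ is a submersion at $(1,q_0)$, and its image contains a neighbourhood of $\pi$ in $\mathcal X$. ∎

*Proof of Theorem B.* By Lemmas 2 and 3, each $\delta\in\Delta(q_0)$ extends to an analytic family $\delta_q$. Simplicity and Casselman's strict inequalities are open conditions, so $\delta_q\in\Delta(q)$ for $q$ near $q_0$. Its central character is analytic in $q$ and is residual by Theorem R(b). By Lemma 1 it equals $Wr(q)$ for a unique orbit $Wr$, and $q_0\in Q_r$.

**Claim.** *Let $q_j\to q_0$ and $\pi_j\in\Delta(q_j)$. Suppose $\mathrm{cc}(\pi_j)$ tends to an orbit that is residual for $q_0$. Then, along a subsequence, $\pi_j\cong\delta_{q_j}$ for some $\delta\in\Delta(q_0)$.*

The $\pi_j$ have bounded dimension. In orthonormal bases, each $N_s$ is Hermitian with bounded eigenvalues, and the elements of length zero are unitary. So a subsequence converges to a unitary, hence semisimple, representation $\pi$ of $H_{q_0}$.

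By (F2), $\pi$ is tempered. By Theorem R(b), it is a sum $\bigoplus_i\delta^i$ of discrete series. Lemmas 2 and 3, applied to $\pi$ and the family $\bigoplus_i\delta^i_q$, give $\pi_j\cong\bigoplus_i\delta^i_{q_j}$ for large $j$. Since $\pi_j$ is simple, there is only one summand. This proves the Claim.

Suppose a continuous family through $\delta$ differed from $\delta_q$ at points $q_j\to q_0$. By the Claim it would equal $\delta'_{q_j}$ along a subsequence, with $\delta'\ne\delta$. Taking limits of characters gives $\delta'=\delta$, a contradiction. So the germ is unique and $\mathrm{gcc}$ is well defined.

Now fix $r$ and $q_0\in Q_r$. Let $\delta^1,\dots,\delta^l\in\Delta(q_0)$ be the discrete series with generic central character $Wr$. For $q$ near $q_0$ the $\delta^i_q$ are distinct. By the Claim they are all the elements of $\Delta(q)$ with generic central character $Wr$. So we have a finite covering of $Q_r$. It is trivial over each component, since the components are convex.

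Each component contains a $q$ at which distinct orbits of generic residual points take distinct values. There Theorem R(c) gives a discrete series with central character $Wr(q)$, and its generic central character must be $Wr$. So the covering is surjective. ∎

**Remark.** In [OS], continuity is first defined as norm continuity of the central projections $e_\delta$ on $L^2(H)$. This gives the same families. Each $N_w$ is a product of one $\theta_x$, $x\in X^+$, and boundedly many $N_s^{\pm1}$. So the matrix coefficients of $\delta_q$ decay exponentially, locally uniformly in $q$, and the projection onto their span is continuous. Conversely, continuous projections have locally constant rank $(\dim\delta)^2$, and $\chi_\delta(h)=\dim\delta\cdot\tau(e_\delta h)/\tau(e_\delta)$.

## 4. Counting: proof of Theorem A

### Reduction to a count

The weights of a discrete series of $\mathbb H_k$ are real. We recall the argument. If $\lambda$ is a weight, $\alpha\in I$ and $\alpha(\lambda)\notin\mathbb R$, the intertwiner for $s_\alpha$ is invertible at $\lambda$, so $s_\alpha\lambda$ is a weight. Hence some weight $\lambda$ has dominant imaginary part, with stabilizer $W_J$ say, and $w_0w_J\lambda$ is also a weight. If $J\ne I$, take a dominant $y\neq0$ fixed by $W_J$. Then $\langle w_0w_J\lambda,-w_0y\rangle=-\langle\lambda,y\rangle$, which contradicts the definition of discrete series.

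So (F6) identifies $\Delta^{\mathbb H}(k)$ with the set of discrete series of $H_q$ that have positive central character. By Lemma 1, the positive generic residual points are the $\exp\xi$ with $\xi\in\mathrm{Res}$. Theorem B therefore gives the map $\mathrm{gcc}$ and its compatibility with $\mathrm{cc}$. It also shows that every fibre is nonempty, with size locally constant in $k$. It suffices to compute these sizes for generic $k$.

By Lemma 2 and the Koszul resolution,
$$\frac1{|W|}\sum_{w\in W}\det(1-w)\,\overline{\chi_\delta(w)}\,\chi_{\delta'}(w)=\sum_i(-1)^i\dim\mathrm{Ext}^i(\delta,\delta')=\begin{cases}1&\delta=\delta',\\0&\delta\ne\delta'.\end{cases}$$
So $|\Delta^{\mathbb H}(k)|$ is at most the number of elliptic classes of $W$. By (F7), this proves Theorem A in types $A_n,B_n,C_n,G_2$. In type $F_4$ it remains to find two discrete series with central character $f_8(k)$ for generic $k$, since then $7+2=9$ forces all the multiplicities.

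### Type $F_4$

Replacing $s$ by $-s$ on one class of simple reflections changes the sign of $k_1$ or of $k_2$, and leaves $P$ and $f_8(k)$ unchanged. So assume $k_1,k_2>0$, and put $\xi=(2k_2,k_1,k_1,0)$.

Write $y=(2v,\,u+a,\,u-a,\,2b)\in V$, so that $\langle\xi,y\rangle=2k_1u+4k_2v$. The roots vanishing at $\xi$ are $\pm2a$ and $\pm2b$. The set $\Phi=\{\beta:\beta(\xi)=k_\beta\}$ consists of two quadruples,
$$u\pm a\pm2b\qquad\text{and}\qquad v\pm a\pm b.$$
To a Weyl chamber $C=w^{-1}C_+$ attach the weight $\lambda_C=w\xi$. Call $C$ *good* if at most one root of each quadruple is positive on it. On the closure of a good chamber,
$$u\le-\big||a|-2|b|\big|,\qquad v\le-\big||a|-|b|\big|,$$
so $\langle\xi,y\rangle<0$ there unless $y=0$. Thus a simple module is a discrete series if all its weights come from good chambers.

Both constructions use the polynomial representation of $\mathbb H_k$ on $P$:
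$$s\cdot f=f+(\alpha-k_\alpha)(f^s-f)/\alpha.\tag{2}$$

*First module.* Let $\varpi=\prod_{\alpha>0}(\alpha-k_\alpha)$. By (2), $\varpi P$ is a submodule. Let $M$ be its image in $P/\mathfrak mP$, where $\mathfrak m\subset P^W$ is the maximal ideal of $W\xi$.

Transported to $\xi$ and centred there, the $\lambda_C$-component of $P/\mathfrak mP$ is $\mathbb C[u,v,a,b]/(u,v,a^2,b^2)$. In this ring, $\varpi$ is a unit times the product of the roots of $\Phi$ that are positive on $C$.

Suppose two roots of one quadruple are positive at a point of $C$. Then so are the two largest at that point. Their product is $\pm(a^2-4b^2)$ or $\pm(a^2-b^2)$ in this ring, hence zero. So all weights of $M$ come from good chambers. Since $\varpi$ does not vanish at the antidominant point of $W\xi$, some constituent of $M$ is a discrete series with an antidominant weight.

*Second module.* We use a seminormal form, as in [KR]. Let $D$ be the nonempty open cone on which $a,b>0$, the roots $u+a+2b$ and $v+a+b$ are positive, and the other six roots of $\Phi$ are negative. Take a basis $e_\lambda$ indexed by the weights $\lambda=\lambda_C$ with $C\subset D$. Put
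$$fe_\lambda=f(\lambda)e_\lambda,\qquad se_\lambda=\frac{k_\alpha}{\alpha(\lambda)}e_\lambda+\Big(1+\frac{k_\alpha}{\alpha(\lambda)}\Big)e_{s\lambda},$$
with $e_{s\lambda}=0$ if the adjacent chamber lies outside $D$.

Each defining relation of $\mathbb H_k$ involves a set $J$ of at most two simple roots. The cone $\overline D$ meets each of the hyperplanes $a=0$ and $b=0$ only in a ray. Hence $W_J$ acts freely on $W_J\lambda_C$, and $a,b>0$ on the corresponding chambers around $C$.

On a free orbit, the untruncated formulas are just (2) applied to delta functions, so they define a module for the parabolic subalgebra. The coefficient $1+k_\alpha/\alpha(\lambda)$ vanishes when crossing the wall makes a root of $\Phi$ positive. So the set of positive roots of $\Phi$ can only shrink, and prescribing that set gives a subquotient. This verifies the relations.

All chambers in $D$ are good. None of their weights is antidominant, because some root of $\Phi$ is positive on $D$. Any constituent of this module is therefore a second discrete series. This completes type $F_4$.

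### Type $D_n$

We have $\mathbb H_{(k,0)}(B_n)=\mathbb H_k(D_n)\rtimes\mathbb Z/2$. The weights of a module of this algebra are stable under changing the sign of the last coordinate. So it satisfies the discrete series inequalities for $B_n$ if and only if it satisfies those for $D_n$.

Let $\psi$ be the isomorphism that sends $s_{e_n}$ to $-s_{e_n}$ and $k_2$ to $-k_2$. Twisting a family by $\psi$ shows that $\mathrm{gcc}(\delta\circ\psi)=\iota\,\mathrm{gcc}(\delta)$. Also $\iota(W\xi_\lambda)=W\xi_{\lambda'}$, where $\lambda'$ is the conjugate partition.

We claim that $\iota$ has no fixed point in $W\backslash\mathrm{Res}_{(k,0)}$. This set is empty for $k=0$, so let $k\ne0$ and $\lambda=\lambda'$. Let $n_j=n_{-j}$ be the number of boxes of content $j$. Then $n_j-n_{j+1}\in\{0,1\}$ for $j\ge0$.

At $\xi_\lambda(k,0)$ the short roots contribute nothing to $p$. The numbers of long roots with values $k$ and $0$ are, respectively,
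$$4\sum_{j\ge0}n_jn_{j+1}\qquad\text{and}\qquad4\sum_{j\ge1}n_j^2+\binom{2n_0}{2}-n.$$
Hence $p-n=n_0-2\sum_{j\ge0}(n_j-n_{j+1})^2=-n_0<0$, which proves the claim.

So $\psi$ acts freely on the discrete series of $\mathbb H_{(k,0)}(B_n)$. By Clifford theory, restriction and induction give inverse bijections between the pairs $\{\delta,\delta\circ\psi\}$ and the discrete series of $\mathbb H_k(D_n)$. Part 2 now follows from type $B_n$. ∎

## 5. Integration by parts: proof of Theorem R

### The basic identity

Let $\mathcal O$ be the ring of complex-valued analytic functions on a connected open subset of $Q$. Let $\partial$ be a constant vector field on $Q$, and let $\partial_1,\dots,\partial_n$ be a basis of invariant vector fields on $T$. Consider
$$E=\gamma\,\partial+\sum_jE_j\partial_j,\qquad \gamma,E_j\in\mathcal O\otimes A.$$
Call $E$ *logarithmic* if every factor $b$ divides $Eb$. In that case
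$$\operatorname{div}E:=\eta^{-1}\Big(\partial(\gamma\eta)+\sum_j\partial_j(E_j\eta)\Big)$$
lies in $\mathcal O\otimes A$. We also allow $q$ to be fixed, with $\mathcal O=\mathbb C$ and $\gamma=0$. Only that case is needed in this section.

**Lemma 4.** *A $W$-invariant logarithmic field $E$ acts as a derivation of $H_{\mathcal O}=\bigoplus_w\mathcal O N_w$, and*
$$\partial\,\tau(\gamma h)=\tau(Eh+h\operatorname{div}E).\tag{3}$$

*Proof.* Being invariant, $E$ acts on the crossed product by the derivation $\sum h_ww\mapsto\sum(Eh_w)w$. By (1), $E(T_s+1)=(T_s+1)\,EG_\alpha/G_\alpha$, and $EG_\alpha/G_\alpha\in\mathcal O\otimes A$. So $E$ preserves $H_{\mathcal O}$. Now integrate
$$(Eh_e+h_e\operatorname{div}E)\,\eta=\partial(\gamma h_e\eta)+\sum_j\partial_j(E_jh_e\eta)$$
over $t_0T_u$ and use (F3). The last sum integrates to zero. ∎

### The spectral measure of the centre

Fix $q$. There is a compactly supported probability measure $\nu$ on $W\backslash T$ with $\tau(z)=\int z\,d\nu$ for $z\in Z$. Let $S$ be its support. We have $z^*=\bar z$ on $S$. Fix Hermitian generators $z_1,\dots,z_m$ of $Z$.

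**Lemma 5.** *Let $o=Wr\in S$. Then $p(r)\le n$. If $o$ is an atom of $\nu$, then $p(r)=n$. If $p(r)=n$, then $o$ is isolated in $S$.*

*Proof.* Use the coordinates $t=r\exp y$ near $r$. The stabilizer $W_r$ acts linearly on $y$. Put $d=|W_r|$ and $p=p(r)$.

*A test function.* For $f\in A$ with $f(r)=0$, the norm $\prod_{w\in W}w(f)\in Z$ vanishes to order at least $d$ at $r$. By choosing $f$, we can make its degree-$d$ term nonzero in any given direction, or make it nonzero on any given orbit other than $o$.

By compactness there are finitely many norms $u_i$ such that $a=\sum u_iu_i^*$ is positive on $S\setminus\{o\}$, and $a\ge c|y|^{2d}$ on $S$ near $o$ for some $c>0$. Since $\bar r^{-1}\in Wr$, the function $a$ vanishes to order at least $2d$ at $r$.

*A vector field.* Near $r$, each vanishing factor is a unit times a linear form in $y$. So $\eta=g\eta_0$, where $\eta_0$ is homogeneous of degree $-p$ and $g$ is holomorphic with $g(0)=1$. The germ
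$$E^0=g^{-1}\sum_j y_j\,\partial/\partial y_j$$
is logarithmic and $W_r$-invariant. Euler's identity gives $\operatorname{div}E^0=(n-p)/g$.

The algebraic logarithmic fields form the kernel of the $A$-linear map $\mathrm{Der}(A)\to\bigoplus_bA/(b)$. Completion at the finite set $Wr$ is exact. So algebraic logarithmic fields approximate $E^0$ and its $W$-translates to any prescribed order along $Wr$. Averaging over $W$, we obtain an invariant logarithmic field $E$ such that, on $S$ near $o$,
$$Ea=(2d+O(|y|))\,a,\qquad \operatorname{div}E=(n-p)/g+O(a).$$

*The identity.* Equation (3) with $h=\varphi(a)$ reads
$$\int\big(\varphi'(a)\,Ea+\varphi(a)\operatorname{div}E\big)\,d\nu=0.\tag{4}$$
This holds for polynomials $\varphi$, and hence for all $C^1$ functions. Take $\varphi(x)=\max(1-x/\varepsilon,0)^2$. As $\varepsilon\to0$, the integrand stays bounded and tends to $(n-p)1_{\{o\}}$. Thus
$$(n-p)\,\nu(\{o\})=0.\tag{5}$$

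Suppose $p\ge n$. On $S$ near $o$ we have $\mathrm{Re}\,Ea\ge a$ and $\mathrm{Re}\operatorname{div}E\le Ca$ for some $C>0$. So for small $\varepsilon$, the real part of the integrand on $\{0<a<\varepsilon\}$ is at most
$$(1-a/\varepsilon)(C-2/\varepsilon)\,a<0.$$
By (4) and (5), this set has measure zero. Hence $o$ is isolated in $S$. It is then an atom, and (5) gives $p=n$. Together with (5), this proves all three assertions. ∎

**Lemma 6.** *Let $\pi$ be a simple tempered module. If $o=\mathrm{cc}(\pi)$ is not a limit point of $S$, then $\pi$ is a discrete series.*

*Proof.* There is $z\in Z$ with $z(o)=1$ and $|z|\le\frac12$ on $S\setminus\{o\}$. If all $z_i(o)$ are real, take a power of $1-\varepsilon\sum_i(z_i-z_i(o))^2$. If some $z_i(o)$ is not real, normalize a power of $1-\varepsilon(z_i-\mathrm{Re}\,z_i(o))^2$.

The powers $z^N$ converge in $L^2(H)$ to an element $e$, with $\|z^N-e\|_2\le2^{-N}$. This element commutes with $H$ and is killed by the maximal ideal of $o$. So $He$ is a finite-dimensional unitary submodule of $L^2(H)$, with annihilator $\mathfrak a=\{h:he=0\}$.

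Let $h\in\mathfrak a$. Then $\|hz^N\|_2=O(2^{-N})$, and $hz^N$ is supported on elements of length $O(N)$. Both $\chi_\pi$ and the group $X\rtimes W$ have polynomial growth. By Cauchy–Schwarz, $\chi_\pi(h)=\chi_\pi(hz^N)\to0$.

So $\chi_\pi$ vanishes on the ideal $\mathfrak a$, and hence so does the simple representation $\pi$. The algebra $H/\mathfrak a$ is semisimple and acts faithfully on $He$. Therefore $\pi$ occurs in $He$. ∎

### Non-tempered central characters

The last lemma is a form of Harish-Chandra's principle that a pole of the $\mu$-function forces reducibility. Let $p_J$ be the part of $p$ that comes from the subsystem $R_J$.

**Lemma 7.** *Let $\sigma$ be a simple $H_J$-module with a weight $r$. If $H\otimes_{H_J}\sigma$ is simple, then $p(r)\le p_J(r)$.*

*Proof.* Let $w=w_0w_J$ and $J'=wJ\subset I$. By (1), conjugation by $w$ in $\mathbb C(T)\rtimes W$ maps $H_J$ onto $H_{J'}$. Put
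$$\rho_w=w\prod_{\alpha>0,\ w\alpha<0}G_\alpha .$$
This is the product of the elements $sG_\alpha=T_s+1-G_\alpha$ along a reduced word for $w$. Hence $\rho_w=T_w+\sum_{v<w}T_vf_v$. The $f_v$ have the $W_J$-invariant common denominator $\prod_{\alpha>0,\,\alpha\notin R_J}(1-\theta_{-2\alpha})$.

Choose $y$ with $\alpha(y)=0$ exactly for $\alpha\in R_J$, and let $\sigma_\zeta$ be the twist of $\sigma$ by $\exp(\zeta y)$. For small $\zeta\neq0$, right multiplication by $\rho_w$ and by $\rho_{w^{-1}}$ gives homomorphisms in both directions between $H\otimes_{H_{J'}}w\sigma_\zeta$ and $H\otimes_{H_J}\sigma_\zeta$. Their composite is the scalar
$$\prod_{\alpha\in R\setminus R_J}G_\alpha(r\exp\zeta y),$$
which has order $p(r)-p_J(r)$ at $\zeta=0$.

In the standard bases, both maps are meromorphic in $\zeta$ and contain an identity block, coming from $T_w$ or $T_{w^{-1}}$. So both have order at most $0$. Their leading Laurent coefficients are nonzero homomorphisms between the two modules at $\zeta=0$. These modules have equal dimension and one is simple, so both coefficients are invertible. The orders therefore add, and $p(r)-p_J(r)\le0$. ∎

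*Proof of Theorem R.* We use induction on $n$, the case $n=0$ being trivial.

The central character of a discrete series is an atom of $\nu$ by (F2), so it is residual by Lemma 5.

Let $\pi$ be simple and tempered with central character $Wr$. If $Wr\notin S$, then $\pi$ is a discrete series by Lemma 6, which is absurd. So $Wr\in S$, and $p(r)\le n$ by Lemma 5. If $p(r)=n$, then $\pi$ is a discrete series by Lemmas 5 and 6. This proves (b).

If no simple tempered module has central character $Wr$, then (F4), Lemma 7 and induction give $p(r)\le|J|<n$. This proves (a) and, with (b), also (c). ∎

## 6. Formal degrees: proof of Theorem C

Let $\delta_q$ be a sheet over a component of $Q_r$.

**Step 1: $\mathrm{fdeg}(\delta_q)$ lies in $\mathbb Q(q)$.** This is the Euler–Poincaré argument of Schneider–Stuhler and Reeder. Let $e_\sigma\in H_f$ be a minimal idempotent for the simple module $\sigma$, and put
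$$h_\delta=\sum_f(-1)^{\dim f}\sum_\sigma[\delta_q\otimes\epsilon_f:\sigma]\,e_\sigma.$$
By (F5), $\chi_\pi(h_\delta)=\sum_i(-1)^i\dim\mathrm{Ext}^i(\delta_q,\pi)$. This vanishes except for the finitely many simple $\pi$ with the same central character as $\delta_q$. So (F2) and Lemma 2 give $\tau(h_\delta)=\mathrm{fdeg}(\delta_q)$.

Label the $\sigma$ by Tits deformation. The multiplicities are then constant, by continuity. By Clifford theory, $\tau(e_\sigma)$ is a rational multiple of a generic degree of $W_f$ divided by its Poincaré polynomial. It therefore lies in $\mathbb Q(q)$ [Ca2, §13.5].

**Step 2: $\mathrm{fdeg}(\delta_q)/m_r(q)$ is constant.** By Step 1 and Lemma 1, it suffices to prove this on one small ball. Choose the ball so that distinct generic residual points take distinct values on it, and so that each factor vanishes either identically or nowhere on the graph $\Gamma$ of $r$.

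Fix $\partial$, and let $D=\partial+\partial\log r$. This is a constant vector field on $Q\times T$, tangent to $\Gamma$. It kills every factor that vanishes on $\Gamma$.

Let $g_1$ be the product of the other factors. Let $g_2\in\mathcal O\otimes A$ vanish on the graphs of all $wr\neq r$ and nowhere on $\Gamma$. Normalize $g=g_1g_2^2$ by an element of $\mathcal O$ so that $g=1$ on $\Gamma$. Then
$$E=|W_r|^{-1}\sum_{w\in W}w(gD)$$
is invariant and logarithmic. On $\Gamma$ we have
$$E=D,\qquad\gamma=1,\qquad\operatorname{div}E=\partial\log m_r.$$

Shrinking the ball, choose $h\in H_{\mathcal O}$ that acts as $1$ on $\delta_q$ and as $0$ on the other sheets with generic central character $Wr$. Replace $h$ by $3h^2-2h^3$. Then $Eh$ acts as $0$ on all these sheets, including $\delta_q$.

Put $x_i=z_i-z_i(r(q))$ and $\varphi=1-\varepsilon\sum x_i^2$. The $x_i$ are Hermitian because $\delta_q$ is unitary. For small $\varepsilon$ we have $0\le\varphi\le1$ on $S$, with $\varphi=1$ only at $Wr(q)$. Each $Ex_i$ vanishes on $\Gamma$, so it lies in the ideal generated by the $x_j$. Hence $|E\varphi|\le C(1-\varphi)$ on $S$, locally uniformly in $q$. It follows that $E(\varphi^N)=N\varphi^{N-1}E\varphi$ is bounded on $S$ and tends to $0$ pointwise.

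Apply (3) to $\varphi^Nh$ and integrate along a segment $[q_1,q_2]$ in the direction $\partial$. Let $N\to\infty$. By (F2) and dominated convergence, only the discrete series with central character $Wr(q)$ survive. By the choice of $h$, only $\delta_q$ contributes. After dividing by $\dim\delta_q$ we get
$$\mathrm{fdeg}(\delta_{q_2})-\mathrm{fdeg}(\delta_{q_1})=\int_{q_1}^{q_2}\mathrm{fdeg}(\delta_q)\,\partial\log m_r .$$
Since $\partial$ was arbitrary, $\mathrm{fdeg}(\delta_q)=d\,m_r(q)$ for a constant $d\ne0$.

**Step 3: $d$ is rational.** The rational function of Step 1 equals $d\,m_r$ on all of $Q$. Restrict both to a general rational line $q=\exp(\varepsilon k)$ and expand at $\varepsilon=0$. The first has rational coefficients.

Put $s=r(1)$. If $\theta_\alpha(s)\ne\pm1$, then $c_\alpha(r(q))\to1$. If $\theta_\alpha(s)=\pm1$, each factor of $c_\alpha$ is $1\pm e^{c\varepsilon}$ with $c\in\mathbb Q$. So the leading coefficient of $m_r$ lies in $\mathbb Q^\times$, and $d\in\mathbb Q^\times$. ∎
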